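# A short proof that Yetter–Drinfeld post-Hopf algebras are Yetter–Drinfeld braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sciandra proved that the categories of Yetter–Drinfeld post-Hopf algebras and Yetter–Drinfeld braces are isomorphic. We give a short proof from the definitions. One invertible change of variables transports the bialgebra axioms and the antipode between the two products. The remaining compatibilities all say that two elements of a convolution algebra commute. The proof shows that one post-Hopf axiom and two of the three brace axioms are redundant. The same lemmas give the correspondences with matched pairs of actions and with relative Rota–Baxter operators.

## 1. The theorem and previous work

### Conventions

We work over an arbitrary field and write $\Delta(a)=a_1\otimes a_2$. If a space is both an algebra and a coalgebra, an *antipode* is a convolution inverse of its identity map. No antipode is assumed bijective. If $S$ is an antipode and $f$ is a coalgebra map into the space, then $Sf$ is the convolution inverse of $f$. In particular, a map of algebras and coalgebras preserves antipodes.

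A Yetter–Drinfeld (YD) module over a Hopf algebra with antipode $T$ is a left module and left comodule satisfying
$$\rho(h\triangleright p)=h_1p_{-1}T(h_3)\otimes (h_2\triangleright p_0).$$
Bialgebras and Hopf algebras in YD modules are defined using the prebraiding $p\otimes q\mapsto (p_{-1}\triangleright q)\otimes p_0$.

### The two structures

A **YD post-Hopf algebra** [Sc, §3] consists of:

- a coalgebra $H$ with a group-like element $1$;
- an algebra structure $\underline H=(H,\cdot,1)$ that has an antipode $S$ and for which $\varepsilon$ is multiplicative;
- a coalgebra map $\triangleright:H\otimes H\to H$.

Write $H^\bullet$ for $H$ with the second product
$$ab:=a_1\cdot(a_2\triangleright b).\tag{1}$$
The first four axioms are:

- **(P1)** $a\triangleright(b\cdot c)=(a_1\triangleright b)\cdot(a_2\triangleright c)$.
- **(P2)** $a\triangleright(b\triangleright c)=(ab)\triangleright c$.
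- **(P3)** The map $\alpha:H\to\operatorname{End}(H)$, $\alpha_a(b)=a\triangleright b$, has a convolution inverse $\beta$.
- **(P4)** $\Delta(a\cdot b)=a_1\cdot\big(a_2\triangleright\beta_{a_4}(b_1)\big)\otimes a_3\cdot b_2$.

Put
$$T(a):=\beta_{a_1}(S(a_2)),\qquad a\triangleleft b:=T(a_1\triangleright b_1)\,a_2b_2.\tag{2}$$
The last two axioms are:

- **(P5)** $(a_1\triangleright b_1)\otimes(a_2\triangleleft b_2)=(a_2\triangleright b_2)\otimes(a_1\triangleleft b_1)$.
- **(P6)** $\Delta T(a)=T(a_2)\otimes T(a_1)$.

Morphisms are coalgebra maps preserving $1$, $\cdot$ and $\triangleright$.

A **YD brace** [FS, Definition 3.16] is a Hopf algebra $H^\bullet$, with product $ab$ and antipode $T$, together with a product $\cdot$ and a linear map $S$ such that:

- **(B1)** $\underline H=(H,\cdot,1,\Delta,\varepsilon,S)$ is a Hopf algebra in YD modules over $H^\bullet$, for the action and coaction
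$$a\triangleright b=S(a_1)\cdot(a_2b),\qquad \rho(a)=a_1T(a_3)\otimes a_2.\tag{3}$$
- **(B2)** (P5) holds, with $\triangleleft$ as in (2).
- **(B3)** $a(b\cdot c)=(a_1b)\cdot S(a_2)\cdot(a_3c)$.

Morphisms are coalgebra maps preserving $1$ and both products.

**Theorem A.** *Formulas (1)–(3) give mutually inverse isomorphisms between the categories of YD post-Hopf algebras and YD braces. In particular, for every YD post-Hopf algebra, $H^\bullet$ is a Hopf algebra and $\underline H$ is a Hopf algebra in YD modules over $H^\bullet$.*

*Moreover, (P6) follows from (P1)–(P4), and (B2) and (B3) follow from (B1).*

### Previous proofs

The cocommutative case is due to Li, Sheng and Tang [LST], with the Hopf braces of Angiono, Galindo and Vendramin [AGV]. Ferri and Sciandra [FS] identified YD braces with matched pairs of actions. The first paragraph of Theorem A is Sciandra's theorem [Sc, §3.1].

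Li [Li1, Li2] gave a structural route from a matched pair to the braided Hopf algebra. It forms the double cross product, applies Radford's projection theorem, and transports the structure of the coinvariants back to $H$. Letourmy [Le, Theorem 2.12] recast this description in terms of trifactorisations, using [FS]. These arguments do not start from the post-Hopf axioms. For that step, the only proof I know is the one in [Sc].

### What is new

The contribution is the proof. It replaces the four substantial steps of [Sc] as follows.

| Step | In [Sc] | Here |
|---|---|---|
| $T$ is a two-sided antipode | Auxiliary identities for $\beta$, together with axiom (P6) | The Galois map of $H^\bullet$ is a composite of two bijections |
| The YD condition | The chain of equivalent identities in [FS, Lemma 3.6] | One cancellation in a group of units |
| The product $\cdot$ is colinear | A calculation with six Sweedler components and nested antipodes | Conjugation preserves products, equation (7) |
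| $S$ is a YD morphism | [FS, Proposition 3.10] | The inverse of the Galois map is a YD morphism |

The proof uses no double cross product, no projection theorem, and no result from the papers above.

I have not seen the redundancies in Theorem A stated before. For example, (B2) and (B3) are still part of the definition in [Li1] and [Le]. I have also not seen it stated that colinearity of the product is *equivalent* to (P5).

Some ingredients are known. Lemma 1 is classical. The short unit and bialgebra calculations are those of [LST] and [Sc], with the latter now read as equivalences. The equivalence (i)⇔(ii) in Lemma 3 is implicit in [FS, Lemma 3.6].

Section 2 proves Theorem A in full. Sections 3 and 4 derive the matched-pair and Rota–Baxter correspondences of [Sc] from the same lemmas.

## 2. Proof of Theorem A

**Lemma 1.** *Let $H$ be an algebra and a coalgebra, with no compatibility assumed. It has an antipode if and only if the Galois map $G(a\otimes b)=a_1\otimes a_2b$ is bijective. The antipode is then $a\mapsto(\varepsilon\otimes\mathrm{id})G^{-1}(a\otimes1)$.*

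*Proof.* Consider the endomorphisms of $H\otimes H$ that are right $H$-linear in the second factor and colinear for $\Delta\otimes\mathrm{id}$. They are exactly the maps $G_f(a\otimes b)=a_1\otimes f(a_2)b$, where $f(a)=(\varepsilon\otimes\mathrm{id})G_f(a\otimes 1)$. We have $G_fG_g=G_{f*g}$ and $G=G_{\mathrm{id}}$. The inverse of a bijective module and comodule map is again such a map, and the claim follows. ∎

### The change of variables

Under (P3), the map
$$\Phi(a\otimes b)=a_1\otimes(a_2\triangleright b)$$
is bijective, with inverse $a\otimes b\mapsto a_1\otimes\beta_{a_2}(b)$. So a bilinear identity holds if and only if it holds after precomposition with $\Phi$. Formula (1) says that the second product is the first precomposed with $\Phi$.

**Lemma 2.** *Let $H$ be a coalgebra with a group-like element $1$, a bilinear product $\cdot$ not assumed associative, and a coalgebra map $\triangleright$. Define $ab$ by (1). Assume (P1)–(P3) and*
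$$a\triangleright1=\varepsilon(a)1,\qquad 1\triangleright a=a.\tag{4}$$
*Then the following are equivalent:*

- **(a)** *$\underline H$ is an algebra with unit $1$, $\varepsilon$ is multiplicative on $\underline H$, and (P4) holds.*
- **(b)** *$H^\bullet$ is a bialgebra with unit $1$.*

*When these hold, $\underline H$ has an antipode $S$ if and only if $H^\bullet$ has an antipode $T$. In that case $T$ is given by (2), and $\beta_a=\alpha_{T(a)}$.*

*Proof.* The map $\Phi$ fixes $a\otimes1$ and $1\otimes a$, and it preserves $\varepsilon\otimes\varepsilon$. So the conditions on $1$ and $\varepsilon$ correspond.

Precomposing (P4) with $\Phi$ gives
$$\Delta(ab)=a_1\cdot\big(a_2\triangleright\beta_{a_4}(a_5\triangleright b_1)\big)\otimes a_3\cdot(a_6\triangleright b_2).$$
By (P3), the right side is $a_1b_1\otimes a_2b_2$. Thus (P4) says exactly that $\Delta$ is multiplicative on $H^\bullet$.

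Given this, (P2) and (P1) yield, respectively,
$$\begin{aligned}
(ab)c&=\big(a_1\cdot(a_2\triangleright b_1)\big)\cdot\big(a_3\triangleright(b_2\triangleright c)\big),\\
a(bc)&=a_1\cdot\big((a_2\triangleright b_1)\cdot(a_3\triangleright(b_2\triangleright c))\big).
\end{aligned}$$
So the two associators differ by precomposition with the bijection $\Phi_{12}\Phi_{13}\Phi_{23}$, where subscripts indicate tensor factors. This proves (a)⇔(b).

By (1), the Galois maps of the two products satisfy
$$G^\bullet=\underline G\circ\Phi.$$
By Lemma 1, one antipode exists if and only if the other does, and
$$T(a)=(\varepsilon\otimes\mathrm{id})\Phi^{-1}(a_1\otimes S(a_2))=\beta_{a_1}(S(a_2)).$$
Finally, $\alpha$ is an algebra map on $H^\bullet$, so its convolution inverse is $\alpha T$. ∎

### The commutation relation

**Lemma 3.** *In the setting of Lemma 2, suppose that (a) and (b) hold and that the antipodes exist. Define $\triangleleft$ by (2) and the adjoint coaction $\rho$ by (3). The following are equivalent:*

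- **(i)** *(P5) holds.*
- **(ii)** *$(H,\triangleright,\rho)$ is a YD module over $H^\bullet$.*
- **(iii)** *The product $\cdot$ is colinear, that is, $\rho(a\cdot b)=\rho(a)\rho(b)$ in the algebra $H^\bullet\otimes\underline H$.*

*Proof.* Work in the convolution algebra $\operatorname{Hom}(H\otimes H,\,H^\bullet\otimes\underline H)$, and write ${}^{g}h=ghg^{-1}$. For linear $f:H\otimes H\to H$, put
$$f'(t)=f(t)\otimes1,\qquad f''(t)=1\otimes f(t).$$
If $f$ is a coalgebra map, then $f'$ and $f''$ are invertible, with inverses $(Tf)'$ and $(Sf)''$. For such $f$, the definition of $\rho$ reads
$$\rho\circ f={}^{f'}f''.\tag{5}$$

Let $x,y,m,u,v$ send $a\otimes b$ to
$$a\varepsilon(b),\qquad \varepsilon(a)b,\qquad ab,\qquad a\triangleright b,\qquad a\triangleleft b,$$
respectively. The first four are coalgebra maps. By (1) and (2),
$$m'=x'y'=u'v',\qquad m''=x''u''.\tag{6}$$
In particular $v'$ is invertible. Also $y'$ commutes with $x''$, since both products send $a\otimes b$ to $b\otimes a$.

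*(i)⇔(ii).* After flipping the tensor factors, (P5) says that $v'$ commutes with $u''$. The YD condition is
$$\rho(a\triangleright b)=a_1b_1T(a_3b_3)\otimes(a_2\triangleright b_2),$$
that is, $\rho\circ u={}^{m'}u''$. By (5) and (6), this reads ${}^{u'}u''={}^{u'v'}u''$. It too says that $v'$ commutes with $u''$.

*(ii)⇔(iii).* After precomposition with $\Phi$, condition (iii) reads $\rho\circ m=(\rho\circ x)(\rho\circ u)$. On the other hand, (5), (6) and $y'x''=x''y'$ always give
$$\rho\circ m={}^{m'}(x''u'')=({}^{x'y'}x'')({}^{m'}u'')=(\rho\circ x)({}^{m'}u'').\tag{7}$$
Since $\rho\circ x$ is invertible, (iii) is equivalent to $\rho\circ u={}^{m'}u''$, which is (ii). ∎

### From post-Hopf algebras to braces

Take post-Hopf data satisfying (P1)–(P4). The map $a\mapsto a\triangleright1$ is a coalgebra map, hence invertible in $\operatorname{Hom}(H,\underline H)$. It is idempotent by (P1), so it is the convolution unit. Then $\alpha_1$ is idempotent by (P2) and invertible by (P3), so $\alpha_1=\mathrm{id}$. This proves (4).

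By Lemma 2, $H^\bullet$ is a Hopf algebra with antipode $T$. In particular, (P6) holds.

Now assume (P5) as well. By Lemma 3, $H$ is a YD module and $\cdot$ is colinear. The unit and counit are clearly colinear. So is $\Delta$, because
$$a_1T(a_3)a_4T(a_6)\otimes a_2\otimes a_5=a_1T(a_4)\otimes a_2\otimes a_3.$$
These four structure maps are $H^\bullet$-linear by (P1), (4), and the fact that $\triangleright$ is a coalgebra map. Since $\beta=\alpha T$, axiom (P4) is the braided bialgebra axiom
$$\Delta(a\cdot b)=a_1\cdot\big((a_2T(a_4))\triangleright b_1\big)\otimes a_3\cdot b_2.\tag{8}$$

The Galois map $\underline G$ is built from $\Delta$ and $\cdot$, so it is a YD morphism. Hence so are its inverse and $S=(\varepsilon\otimes\mathrm{id})\underline G^{-1}(-\otimes1)$.

Convolution with $S$ shows that (1) is equivalent to the formula for $\triangleright$ in (3). This proves (B1). Axiom (B2) is (P5), and (B3) follows from
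$$a(b\cdot c)=a_1\cdot(a_2\triangleright b)\cdot(a_3\triangleright c)=(a_1b)\cdot S(a_2)\cdot(a_3c).$$

### From braces to post-Hopf algebras

Assume only (B1). Formula (3) gives (1). As $\underline H$ is a module algebra and a module coalgebra, $\triangleright$ is a coalgebra map satisfying (P1), (P2) and (4). Axiom (P3) holds with $\beta=\alpha T$. The braided bialgebra axioms give multiplicativity of $\varepsilon$ and (8), which is (P4).

Lemma 2 shows that the given antipode $T$ agrees with (2), so (P6) holds. Lemma 3 gives (P5). We therefore have a YD post-Hopf algebra, and (B2) and (B3) follow from the preceding direction.

The two constructions are mutually inverse, because both keep $\underline H$ fixed and (1) is equivalent to the first formula in (3). A coalgebra map preserving $1$ and $\cdot$ preserves $S$. By the same two formulas, it preserves $\triangleright$ if and only if it preserves the second product. So the morphisms agree, and Theorem A is proved. ∎

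**Remark.** Axiom (P5) cannot be dropped. Every Hopf algebra satisfies (P1)–(P4) with $a\triangleright b=\varepsilon(a)b$. In characteristic other than $2$, take Sweedler's Hopf algebra, with $g$ group-like, $g^2=1$, $z^2=0$, $gz=-zg$ and $\Delta z=z\otimes1+g\otimes z$. Then
$$\rho(z)=z\otimes(1-g)+g\otimes z$$
is not fixed when its first factor is conjugated by $g$. So condition (ii) of Lemma 3 fails.

## 3. Matched pairs of actions

A **matched pair of actions** on a Hopf algebra $H^\bullet$ [FS] consists of a left action $\triangleright$ and a right action $\triangleleft$ of $H^\bullet$ on itself, both coalgebra maps, such that:

- **(M1)** $a\triangleright1=\varepsilon(a)1=1\triangleleft a$.
- **(M2)** $a\triangleright(bc)=(a_1\triangleright b_1)\big((a_2\triangleleft b_2)\triangleright c\big)$.
- **(M3)** $(ab)\triangleleft c=\big(a\triangleleft(b_1\triangleright c_1)\big)(b_2\triangleleft c_2)$.
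- **(M4)** $ab=(a_1\triangleright b_1)(a_2\triangleleft b_2)$.

Morphisms are Hopf algebra maps preserving both actions.

**Theorem B** ([FS], [Sc]). *The assignment $H\mapsto(H^\bullet,\triangleright,\triangleleft)$ is an isomorphism from the category of YD post-Hopf algebras to that of matched pairs of actions on Hopf algebras.*

*Proof.* Either structure provides a Hopf algebra $H^\bullet$ and a left action $\triangleright$ that is a coalgebra map satisfying (4). These data satisfy (P2) and (P3). They determine $\triangleleft$ through (M4), which is equivalent to its formula in (2). They also determine $\cdot$ through (1), namely
$$a\cdot b=a_1\big(T(a_2)\triangleright b\big).\tag{9}$$
For such data we have two equivalences.

*(M2) is equivalent to (P1).* By (1) and (M4), the right side of (M2) is
$$(a_1\triangleright b_1)\cdot\Big(\big((a_2\triangleright b_2)(a_3\triangleleft b_3)\big)\triangleright c\Big)=(a_1\triangleright b_1)\cdot\big(a_2\triangleright(b_2\triangleright c)\big).$$
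The left side is $a\triangleright(b_1\cdot(b_2\triangleright c))$. So (M2) is (P1) precomposed with $\Phi_{23}$.

*The map $\triangleleft$ is a coalgebra map if and only if (P5) holds.* It preserves the counit by (2). Use the notation of Lemma 3, now with target algebra $H^\bullet\otimes H^\bullet$. Applying $\Delta$ to $m=uv$ gives
$$u'v'u''v''=u'u''(\Delta\circ v).$$
The elements $u',u'',v''$ are invertible. So $\Delta\circ v=v'v''$ if and only if $v'u''=u''v'$, which is (P5).

A matched pair therefore satisfies (P1) and (P5), and Lemma 2 makes it a YD post-Hopf algebra.

Conversely, a YD post-Hopf algebra satisfies (M2) and (M4), and $\triangleleft$ is a coalgebra map. Formulas (2) and (4) give (M1) and $a\triangleleft1=a$. For the rest, we use the cancellation argument familiar from groups [LYZ]; compare [Li1, §4]. Expanding $abc$ by (M4), and using (M2) in the first line, gives
$$\begin{aligned}
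\big(a_1\triangleright(b_1c_1)\big)\big(a_2\triangleleft(b_2c_2)\big)&=abc=\big(a_1\triangleright(b_1c_1)\big)\big((a_2\triangleleft b_2)\triangleleft c_2\big),\\
\big((a_1b_1)\triangleright c_1\big)\big((a_2b_2)\triangleleft c_2\big)&=abc=\big((a_1b_1)\triangleright c_1\big)\big(a_2\triangleleft(b_2\triangleright c_2)\big)(b_3\triangleleft c_3).
\end{aligned}$$
In each line the common first factor is a coalgebra map $H^{\otimes3}\to H^\bullet$, so it cancels in the convolution algebra. The first line then says that $\triangleleft$ is a right action, and the second is (M3).

The constructions are mutually inverse, since both structures are determined by $(H^\bullet,\triangleright)$. The morphisms agree by (1), (2) and (9). ∎

## 4. Relative Rota–Baxter operators

Let $A$ be a Hopf algebra with antipode $T_A$. Let $(K,\cdot)$ be a bialgebra in YD modules over $A$, with action $\rightharpoonup$. For a coalgebra map $R:K\to A$, put
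$$a\triangleright b:=R(a)\rightharpoonup b.$$
Then $R$ is a **YD relative Rota–Baxter operator** [Sc, §4] if:

- **(R1)** $R(a)R(b)=R\big(a_1\cdot(a_2\triangleright b)\big)$.
- **(R2)** $T_AR(a_1\triangleright b_1)\,R(a_2)R(b_2)\otimes R(a_3\triangleright b_3)=T_AR(a_2\triangleright b_2)\,R(a_3)R(b_3)\otimes R(a_1\triangleright b_1)$.

A morphism from $R$ to $\tilde R:\tilde K\to\tilde A$ is a pair of algebra and coalgebra maps $f:A\to\tilde A$ and $g:K\to\tilde K$ such that $fR=\tilde Rg$ and $g(h\rightharpoonup b)=f(h)\rightharpoonup g(b)$.

Consider the operators for which the coaction on $K$ is
$$a\mapsto R(a_1)\,T_AR(a_3)\otimes a_2.\tag{10}$$
Among these, let $\mathcal C'$ be the full subcategory where $R$ is injective and $K$ is a Hopf algebra in YD modules. Let $\mathcal D$ be the full subcategory where $R$ is bijective.

**Theorem C** ([Sc]). *We have $\mathcal D\subseteq\mathcal C'$. The functor $L(H)=(\mathrm{id}:\underline H\to H^\bullet)$ from YD post-Hopf algebras to $\mathcal C'$ has right adjoint $U(R)=(K,\triangleright)$. This adjunction restricts to an equivalence between YD post-Hopf algebras and $\mathcal D$.*

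*Proof.* By Theorem A, $L$ is a functor into $\mathcal D$, with $L(g)=(g,g)$. Indeed, for the identity map, (R1) is (1) and (R2) is (P5) with its factors flipped.

Let $R$ be in $\mathcal C'$ or $\mathcal D$. The element $R(1)$ is group-like and, by (R1), idempotent. So $R(1)=1$.

The module axioms and (R1) show that $\triangleright$ is a coalgebra map satisfying (P1), (P2) and (4). Axiom (P3) holds with $\beta_a(b)=T_AR(a)\rightharpoonup b$. By (10), the braided bialgebra axiom for $K$ is (P4). Thus $K^\bullet$ is a bialgebra by Lemma 2, and (R1) says that $R:K^\bullet\to A$ is a bialgebra map.

If $R$ is bijective, then $K^\bullet\cong A$ has an antipode, and hence so does $(K,\cdot)$ by Lemma 2. This antipode is a YD morphism by the Galois map argument of Section 2. Therefore $\mathcal D\subseteq\mathcal C'$.

For $R$ in $\mathcal C'$, Lemma 2 makes $K^\bullet$ a Hopf algebra, and $RT=T_AR$. Applying $R\otimes\mathrm{id}$ to the YD condition for $(K,\triangleright,\rho)$ over $K^\bullet$ gives the YD condition over $A$ at $h=R(a)$, which holds by hypothesis. Since $R\otimes\mathrm{id}$ is injective, the condition holds over $K^\bullet$. Lemma 3 gives (P5), so $U(R)$ is a YD post-Hopf algebra. On morphisms, put $U(f,g)=g$; this preserves $\triangleright$ because $fR=\tilde Rg$.

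A morphism $L(H)\to R$ must have the form $(Rg,g)$, and its action condition says that $g$ preserves $\triangleright$. Conversely, if $g:H\to U(R)$ is a post-Hopf morphism, then $Rg:H^\bullet\to K^\bullet\to A$ is a bialgebra map, so $(Rg,g)$ is a morphism. This natural bijection is the adjunction.

Its unit is the identity. Its counit is $(R,\mathrm{id}_K)$, which is invertible exactly when $R$ is bijective. This gives the equivalence with $\mathcal D$. ∎

The construction of $U(R)$ did not use (R2), which follows from (P5) by applying $R\otimes R$ and flipping. So (R2) is redundant in $\mathcal C'$ and $\mathcal D$; compare the simplified operators of [Li2]. Injectivity of $R$ was used only to obtain (P5). That axiom is automatic for cocommutative $K$, so the same argument gives the cocommutative adjunction of [LST] without injectivity.
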